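\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bbq{{\mathbb Q}}
\newcommand\mc{{\mathcal{C}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Odd periodic Hall algebras by one double count]{Hall algebras of odd periodic triangulated categories by one double count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Xu and Chen that an odd periodic triangulated category has an associative Hall algebra. Counting one finite set in two ways yields both the associativity and the symmetry of the structure constants, with no use of orbits, stabilizers or the Krull--Schmidt theorem.
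\end{abstract}

\maketitle

\section{Introduction}

A Hall algebra records how the objects of a category are built from one another by extensions. Since the work of Ringel \cite{Ringel}, it has been one of the main links between representation theory and quantum groups.

Let $\mathcal A$ be a small abelian category whose groups $\Hom$ and $\mathrm{Ext}^1$ are finite. The Hall number $\mathrm g_{XY}^L$ counts the subobjects of $L$ isomorphic to $X$ with quotient isomorphic to $Y$. It has two expressions. One may count monomorphisms $X\to L$ with cokernel $Y$ and divide by $|\Aut X|$, or count epimorphisms $L\to Y$ with kernel $X$ and divide by $|\Aut Y|$. The associativity law
$$\sum_{[L]}\mathrm g_{ZL}^M\,\mathrm g_{XY}^L=\sum_{[L']}\mathrm g_{ZX}^{L'}\,\mathrm g_{L'Y}^M$$
is then easy. After multiplication by $|\Aut Z||\Aut Y|$, both sides count the complexes $Z\xrightarrow{l}M\xrightarrow{g}Y$ with $l$ a monomorphism, $g$ an epimorphism and homology isomorphic to $X$.

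We recall what is known for triangulated categories. To\"en \cite{Toen} defined derived Hall numbers for dg categories in which $\Hom(X[i],Y)=0$ for $i\gg0$, and Xiao and Xu \cite{XX} removed the need for a dg model. Xu and Chen \cite[Theorem 2.5]{XC} treated categories with $[t]\cong1$ for an odd number $t>1$, where this vanishing fails. They proved that the numbers
\begin{equation}\label{intro}
F_{XY}^L=\frac{|(X,L)_Y|}{|\Aut X|}\cdot\frac{\{X,L\}}{\{X,X\}}
=\frac{|(L,Y)_{X[1]}|}{|\Aut Y|}\cdot\frac{\{L,Y\}}{\{Y,Y\}}
\end{equation}
are the structure constants of an associative algebra. Here $(A,B)_C$ is the set of morphisms $A\to B$ with cone isomorphic to $C$, and
$$\{A,B\}=\prod_{i=1}^t|\Hom(A[i],B)|^{(-1)^i/2}.$$
The hard part of their proof is the second equality in \eqref{intro}, which we call the symmetry. It rests on \cite[Proposition 2.5]{XX}, where triangles are put in a normal form by means of the Krull--Schmidt theorem and the radical, and stabilizers in automorphism groups are computed. Associativity is then deduced from a refinement of the symmetry for homotopy pushout squares.

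A second approach starts from the product which counts the connecting morphisms $Y\to X[1]$. For $A_\infty$-categories, Kontsevich and Soibelman \cite[Section 6]{KS} proved its associativity using twisted complexes with three terms; see also \cite[Proposition 2.7]{Haiden} and, for triangulated categories, \cite[Section 4]{XX2}. Recently Chen, Ding and Xu \cite{CDX} constructed an extended Hall algebra of this kind for every idempotent-complete Hom-finite triangulated category over a finite field. They compare two affine spaces of lifts through a common parameter space, using Neeman's good morphisms of triangles. To pass from such a product to numbers of the form \eqref{intro}, one needs in addition a Riedtmann--Peng formula, which is a rotated form of the symmetry. Such formulas are separate results in \cite{XX2} and \cite{CDX}.

The aim of this paper is to show that the symmetry needs no proof of its own. We write associativity without denominators, as an identity involving four objects $X,Y,Z,M$ (Proposition \ref{count}). \emph{The symmetry is the case $X=0$ of this identity}, and the theorem follows by a division. The identity itself is proved as in the abelian case. The octahedral axiom attaches a split triangle to each complex $Z\to M\to Y$, each splitting determines a ``homology'' object, and both sides count the splittings with homology $X$.

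The closest earlier work is \cite{CDX}. Up to rotation and Lemma \ref{kernel}, Proposition \ref{count} is an unrefined form of \cite[Proposition 3.1]{CDX}, and the parametrization of lifts in Lemma \ref{split} corresponds to \cite[Lemma 2.3]{CDX}. Lemma \ref{kernel} is \cite[Lemma 2.2]{XC} with an arbitrary test object. All three are proved in full below. We add two things. The specialization $X=0$ removes a step needed in both of the approaches above. The use of splittings replaces the theory of good morphisms by two applications of the octahedral axiom. The specialization is modelled on the familiar derivation of Frobenius reciprocity in a based ring from the coefficient of the unit \cite[Section 3.1]{EGNO}.

Section 2 contains the whole proof. As an application, Section 3 recovers the theorem of To\"en and Xiao--Xu.

\section{Hall algebras arising from a count of splittings}

Fix a field $k$ with $q$ elements and a square root $v$ of $q$. Let $\mc$ be an essentially small $k$-linear triangulated category such that
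\begin{enumerate}
\item $\dim_k\Hom(A,B)<\infty$ for all objects $A$ and $B$;
\item $[t]\cong1_{\mc}$ for some odd positive integer $t$.
\end{enumerate}
In \cite{XC} it is also assumed that $t>1$ and that indecomposable objects have local endomorphism rings. We need neither assumption.

As in \cite{XC}, morphisms are composed from left to right, so $fg$ means $f$ followed by $g$. A triangle always means a distinguished triangle. We use only the axioms and their first consequences \cite[Chapter 1]{Neeman}: the long exact $\Hom$ sequences, the description of split triangles as direct sums, and the fact that the isomorphisms are the morphisms with zero cone.

Write $[A]$ for the isomorphism class of $A$, and $(A,B)_C$ for the set of morphisms $A\to B$ with cone isomorphic to $C$. Put
$$\{A,B\}=v^{\sum_{i=1}^t(-1)^i\dim\Hom(A[i],B)},$$
$$\langle A,B\rangle_C=|(A,B)_C|\cdot\{A,B\},\qquad a_A=|\Aut A|\cdot\{A,A\}.$$
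These numbers depend only on isomorphism classes. We have $\{A[1],B[1]\}=\{A,B\}$ and
\begin{equation}\label{zero}
\langle A,B\rangle_0=\begin{cases}a_A&\text{if }A\cong B,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Periodicity enters only through the following lemma.

\begin{lemma}\label{kernel}
For any triangle $A\xrightarrow{x}B\xrightarrow{y}C\to A[1]$ and any object $W$, we have
\begin{enumerate}
\item $|\{s\in\Hom(C,W)\mid ys=0\}|=\dfrac{\{B,W\}}{\{A,W\}\{C,W\}}$;
\smallskip
\item $|\{s\in\Hom(W,A)\mid sx=0\}|=\dfrac{\{W,B\}}{\{W,A\}\{W,C\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_i$ be the kernel of $\Hom(C[i],W)\to\Hom(B[i],W)$ and let $d_i=\dim K_i$. The exact sequence
$$0\to K_i\to\Hom(C[i],W)\to\Hom(B[i],W)\to\Hom(A[i],W)\to K_{i-1}\to0$$
gives
\begin{equation}\label{telescope}
d_{i-1}+d_i=\dim\Hom(A[i],W)-\dim\Hom(B[i],W)+\dim\Hom(C[i],W).
\end{equation}
Multiply by $(-1)^i$ and sum over $1\le i\le t$. Since $t$ is odd and $d_t=d_0$, the left side becomes $-2d_0$. Hence $|K_0|^{-1}=v^{-2d_0}=\{A,W\}\{C,W\}/\{B,W\}$, which is (1). For (2), let $K_i$ be the kernel of $\Hom(W[i],A)\to\Hom(W[i],B)$ and make the same computation with the exact sequence
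\[0\to K_i\to\Hom(W[i],A)\to\Hom(W[i],B)\to\Hom(W[i],C)\to K_{i-1}\to0.\qedhere\]
\end{proof}

Now consider two triangles with the same middle term,
\begin{equation}\label{two}
Z\xrightarrow{l}M\xrightarrow{m}L\xrightarrow{n}Z[1],\qquad
L'\xrightarrow{f}M\xrightarrow{g}Y\xrightarrow{h}L'[1].
\end{equation}
The octahedral axiom for the composite $fm$ provides an object $E$ and triangles
\begin{equation}\label{oct}
Z\xrightarrow{lg}Y\xrightarrow{\iota}E\xrightarrow{\pi}Z[1],\qquad
L'\xrightarrow{fm}L\xrightarrow{\alpha}E\xrightarrow{\beta}L'[1]
\end{equation}
which make the following diagram commute:
$$
\xymatrix{
M\ar[r]^{g}\ar[d]_{m}&Y\ar[r]^-{h}\ar[d]^{\iota}&L'[1]\ar@{=}[d]\\
L\ar[r]^{\alpha}\ar[d]_{n}&E\ar[r]^-{\beta}\ar[d]^{\pi}&L'[1]\ar[d]^{f[1]}\\
Z[1]\ar@{=}[r]&Z[1]\ar[r]^-{-l[1]}&M[1]}
$$
In particular, for any two triangles \eqref{two},
\begin{equation}\label{cross}
\Cone(lg)\cong\Cone(fm).
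\end{equation}

A \emph{splitting} of \eqref{oct} is a pair of morphisms $\sigma:Z[1]\to E$ and $\rho:E\to Y$ which exhibit $E$ as the direct sum of $Y$ and $Z[1]$, that is,
$$\iota\rho=1_Y,\qquad\sigma\pi=1_{Z[1]},\qquad\rho\iota+\pi\sigma=1_E.$$
To a splitting we attach the morphisms $\bar g:L\to Y$ and $\bar l:Z\to L'$ given by
$$\bar g=\alpha\rho,\qquad\bar l[1]=-\sigma\beta.$$

\begin{lemma}\label{split}
With this notation, the following statements hold.
\begin{enumerate}
\item For every splitting, $m\bar g=g$, $\bar lf=l$ and $\Cone(\bar g)\cong\Cone(\bar l)[1]$.
\item If $lg=0$, then a splitting $(\sigma,\rho)$ exists, and $s\mapsto(\sigma-s\iota,\rho+\pi s)$ is a bijection from $\Hom(Z[1],Y)$ onto the set of all splittings. Passing to the splitting indexed by $s$ replaces $\bar g$ by $\bar g+ns$, and $\bar l[1]$ by $\bar l[1]+sh$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The diagram gives $m\alpha\rho=g\iota\rho=g$ and $-\sigma\beta\,f[1]=\sigma\pi\,l[1]=l[1]$. The triangles
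$$L\xrightarrow{\alpha}E\xrightarrow{\beta}L'[1]\to L[1],\qquad
Z[1]\xrightarrow{\sigma}E\xrightarrow{\rho}Y\xrightarrow{0}Z[2]$$
have the same middle term, so $\Cone(\alpha\rho)\cong\Cone(\sigma\beta)$ by \eqref{cross}.

(2) The first triangle in \eqref{oct} splits because $lg=0$. Since $\iota\pi=0$, each pair $(\sigma-s\iota,\rho+\pi s)$ is a splitting, and it determines $s$ because $\sigma\pi=1$. Given any splitting $(\sigma',\rho')$, put $s=\sigma\rho'$. Then
$$\rho'=(\rho\iota+\pi\sigma)\rho'=\rho+\pi s,\qquad
\sigma=\sigma(\rho'\iota+\pi\sigma')=s\iota+\sigma'.$$
The last assertion follows from $\alpha\pi=n$ and $\iota\beta=h$.
\end{proof}

We call $\Cone(\bar l)$ the \emph{homology} of the splitting. It plays the part of $\operatorname{Ker}g/\operatorname{Im}l$.

\begin{Prop}\label{count}
For any $X,Y,Z,M\in\mc$, we have
\begin{equation}\label{main}
\sum_{[L]}\langle Z,M\rangle_L\,\langle L,Y\rangle_{X[1]}
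=\sum_{[L']}\langle Z,L'\rangle_X\,\langle M,Y\rangle_{L'[1]}.
\end{equation}
\end{Prop}

\begin{proof}
Fix the first triangle of \eqref{two} for each $l:Z\to M$, the second for each $g:M\to Y$, and the triangles \eqref{oct} for each pair $(l,g)$. Let $S$ be the finite set of quadruples $(l,g,\sigma,\rho)$ in which $(\sigma,\rho)$ is a splitting for $(l,g)$ with homology isomorphic to $X$. By Lemma \ref{split}(1), the condition on the homology can be written either as $\bar g\in(L,Y)_{X[1]}$ or as $\bar l\in(Z,L')_X$.

Fix $l$ and $\varphi\in(L,Y)_{X[1]}$. We count the elements of $S$ with this $l$ and with $\bar g=\varphi$. They must have $g=m\varphi$. For this $g$ we have $lg=0$, so there is a splitting; let $\bar g_0$ be attached to it. By Lemma \ref{split}(2), we have to count the solutions $s\in\Hom(Z[1],Y)$ of
$$ns=\varphi-\bar g_0.$$
A solution exists because $m(\varphi-\bar g_0)=0$. By Lemma \ref{kernel}(1) for the triangle $M\to L\xrightarrow{n}Z[1]\to M[1]$, the number of solutions is $\{L,Y\}/(\{M,Y\}\{Z[1],Y\})$. Summing over $l$ and $\varphi$ gives
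$$|S|=\sum_{[L]}|(Z,M)_L|\,|(L,Y)_{X[1]}|\,\frac{\{L,Y\}}{\{M,Y\}\{Z[1],Y\}}.$$

Next fix $g$ and $\psi\in(Z,L')_X$. The elements of $S$ with this $g$ and with $\bar l=\psi$ must have $l=\psi f$. Again $lg=0$, so there is a splitting; let $\bar l_0$ be attached to it. Now we have to count the solutions of
$$sh=(\psi-\bar l_0)[1].$$
A solution exists because $(\psi-\bar l_0)f=0$. By Lemma \ref{kernel}(2) for the triangle $Y\xrightarrow{h}L'[1]\to M[1]\to Y[1]$ and $W=Z[1]$, the number of solutions is $\{Z,L'\}/(\{Z[1],Y\}\{Z,M\})$. Hence
$$|S|=\sum_{[L']}|(M,Y)_{L'[1]}|\,|(Z,L')_X|\,\frac{\{Z,L'\}}{\{Z[1],Y\}\{Z,M\}}.$$
Thus both sides of \eqref{main} equal $|S|\,\{Z,M\}\{M,Y\}\{Z[1],Y\}$.
\end{proof}

\begin{Cor}\label{symmetry}
For any $Y,Z,M\in\mc$, we have
$$\langle Z,M\rangle_Y\cdot a_Y=a_Z\cdot\langle M,Y\rangle_{Z[1]}.$$
\end{Cor}

\begin{proof}
Put $X=0$ in \eqref{main} and use \eqref{zero}.
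\end{proof}

We may therefore define, for any $X,Y,L\in\mc$,
\begin{equation}\label{F}
F_{XY}^L:=\frac{\langle X,L\rangle_Y}{a_X}=\frac{\langle L,Y\rangle_{X[1]}}{a_Y}\in\bbq(v).
\end{equation}
These are the two expressions in \eqref{intro}.

\begin{theorem}[Xu--Chen]\label{maintheorem}
The $\bbq(v)$-vector space $\mathcal H(\mc)$ with basis $\{u_{[X]}\mid X\in\mc\}$ is an associative algebra under the product
$$u_{[X]}*u_{[Y]}=\sum_{[L]}F_{XY}^L\,u_{[L]},$$
and $u_{[0]}$ is its unit.
\end{theorem}

\begin{proof}
If $F_{XY}^L\neq0$, then $L$ is a cone of one of the finitely many morphisms $Y[-1]\to X$, so the sum is finite. By \eqref{zero} and \eqref{F}, we have $F_{X0}^L=F_{0X}^L=\delta_{[X],[L]}$, so $u_{[0]}$ is a unit. Dividing \eqref{main} by $a_Za_Y$ gives
$$\sum_{[L]}F_{ZL}^M\,F_{XY}^L=\sum_{[L']}F_{ZX}^{L'}\,F_{L'Y}^M.$$
The two sides are the coefficients of $u_{[M]}$ in $u_{[Z]}*(u_{[X]}*u_{[Y]})$ and in $(u_{[Z]}*u_{[X]})*u_{[Y]}$.
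\end{proof}

\section{Hall algebras for left homologically finite categories}

In this section we keep condition (1) and replace condition (2) by
\begin{enumerate}
\item[($2'$)] for any objects $A$ and $B$, $\Hom(A[i],B)=0$ for $i\gg0$.
\end{enumerate}
Accordingly we put $\{A,B\}=\prod_{i>0}|\Hom(A[i],B)|^{(-1)^i}$, and define $\langle A,B\rangle_C$ and $a_A$ from it as before.

\begin{theorem}[To\"en \cite{Toen}, Xiao--Xu \cite{XX}]
Under conditions $(1)$ and $(2')$, the two expressions in \eqref{F} agree. They are the structure constants of an associative $\bbq$-algebra with unit $u_{[0]}$.
\end{theorem}

\begin{proof}
Multiply \eqref{telescope} by $(-1)^i$ and sum over all $i>0$. Since $d_i=0$ for $i\gg0$, the left side becomes $-d_0$. This proves Lemma \ref{kernel}(1) for the new numbers $\{A,B\}$, and (2) follows in the same way. Apart from that lemma, Section 2 uses only that the numbers $\{A,B\}$ are nonzero, depend only on isomorphism classes and satisfy $\{A[1],B[1]\}=\{A,B\}$. So the rest of the proof applies unchanged.
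\end{proof}

\begin{remark}
In both settings, Corollary \ref{symmetry} with $(L,Y,X[1])$ in place of $(Z,M,Y)$ gives
$$F_{XY}^L=\langle Y,X[1]\rangle_{L[1]}\cdot\frac{a_L}{a_Xa_Y}.$$
This is the derived Riedtmann--Peng formula (compare \cite[Corollary 3.2]{XX2}). It too is therefore a special case of \eqref{main}.
\end{remark}

\end{document}
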